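\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Prym-canonical curves of ramified coverings]%
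{The Betti numbers of Prym-canonical curves\\ for general ramified coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute, in every genus, the graded Betti numbers of the Prym-canonical
curve of a general ramified double covering, and of its analogue for cyclic
coverings. In particular the ramified version of the Prym--Green conjecture
holds, for double coverings of curves of genus $g\ge 4$, exactly when there are
$2$, $4$ or $6$ branch points, or there are $8$ and $g$ is odd. We obtain this by
specializing the Prym-canonical curve to the union of a rational normal curve
and $g$ of its secant lines.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a smooth projective curve $C$ of genus $g\ge 2$, together with a non-special,
globally generated line bundle $L$ of degree $d$, and put $r=d-g$. The ring
$\bigoplus_q H^0(L^{\otimes q})$ is a module over $S=\Sym H^0(L)$, with
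\emph{graded Betti numbers}
\[
\beta_{p,q}=\dim K_{p,q}(C,L),\qquad
K_{p,q}(C,L)=\Tor_p^S\Bigl(\bigoplus\nolimits_n H^0(L^{\otimes n}),\C\Bigr)_{p+q}.
\]
One has $\beta_{0,0}=1$ and $\beta_{r-1,2}=g$. The only other ones which may be
non-zero are $\beta_{p,1}$ and $\beta_{p-1,2}$ with $1\le p\le r-1$, and these satisfy
\begin{equation}\label{euler}
\beta_{p,1}-\beta_{p-1,2}=p\binom{r}{p+1}-g\binom{r-1}{p-1}.
\end{equation}
The resolution of $(C,L)$ is called \emph{natural} if $\beta_{p,1}\beta_{p-1,2}=0$
for all $p$.

An important source of such line bundles is given by cyclic coverings. Choose
integers $\ell\ge 2$ and $m_1,\ldots,m_n$ with
\[
0<m_i<\ell,\qquad \gcd(\ell,m_1,\ldots,m_n)=1,\qquad m_1+\cdots+m_n=\ell b,
\]
where $b$ is a positive integer. Let $\cR$ be the moduli space of the data
$(C,x_1,\ldots,x_n,\eta)$, where the $x_i$ are distinct points of $C$ and $\eta$ is a
line bundle of degree $b$ such that
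\[
\eta^{\otimes \ell}\cong\cO_C(m_1x_1+\cdots+m_nx_n).
\]
These data define a cyclic covering of $C$ of degree $\ell$, branched at the $x_i$.
The sections of the \emph{Prym-canonical bundle} $L=K_C\otimes\eta$ form an
eigenspace of holomorphic differentials on the covering curve, and $r=g+b-2$.
For $\ell=2$ one gets all double coverings with $2b$ branch points, and $H^0(L)$
is the cotangent space of the Prym variety.

For \emph{unramified} coverings, where $\eta$ is a torsion bundle, the Prym--Green
conjecture of \cite{FL,CEFS} predicts that the resolution is natural when $C$ is
general. Farkas and Kemeny proved this in odd genus \cite{FK1,FK2}. In even genus
only finitely many cases are known, all by computer calculations on nodal curves
\cite{CEFS,CF,PW}, and for $\ell=2$ the conjecture is false in genus $8$ by
\cite{CFVV} and in genus $16$ by \cite{T}.

In the ramified case, what is available comes from results on arbitrary or general
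line bundles. The secant theorem of \cite{FK1} deals with the vanishing of
$\beta_{p,2}$ for a general $L$, and for all $L$ if $g$ is odd and $d=2g$. The effective
gonality theorem of \cite{FK3} tells which $\beta_{p,1}$ vanish once $d$ is about
$5g/2$ or larger. Lee, Li and Park \cite{LLP} computed all Betti numbers of a general
$L$ of degree $d\ge 3g-3$. However, a Prym-canonical bundle is not general in the
Picard variety when $n<g$. As far as we know, already for double coverings with two
branch points it was not known whether the resolution is natural.

Here we determine all the Betti numbers. With the convention that $\binom{a}{k}=0$
for $a<k$, set
\begin{equation}\label{N}
N(g,k,p)=\sum_{i=0}^{g-k-1}(-1)^i\binom{g}{k+1+i}
\left[\binom{k+i}{k}\binom{p-i}{k}-\binom{k+i-1}{k}\binom{p-i-1}{k}\right].
\end{equation}
Note that $N(g,k,p)=0$ if $p<k$ or $g\le k$.

\begin{theorem}\label{main}
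Let $g\ge2$, and let $L$ be the Prym-canonical bundle of a general point of $\cR$.
Then $L$ is globally generated and, for $1\le p\le r-1$ and $k=r-p$, one has
\[
\beta_{p,1}=0\quad\text{if } 2k\le g,\qquad\qquad
\beta_{p-1,2}=N(g,k,p)\quad\text{if } 2k>g.
\]
The remaining Betti numbers are given by \eqref{euler}. For $g\ge4$, the resolution is
natural if and only if $b\le 3$, or $b=4$ and $g$ is odd.
\end{theorem}

Thus the exceptions in genus $8$ and $16$ disappear as soon as the covering is
branched at two points. By semicontinuity, the case $b=1$ also shows that a general
curve of any genus, with a general line bundle of degree $2g-1$, has a natural
resolution.

The number $\beta_{p-1,2}$ is the dimension of a space of Koszul cycles which, as we
recall in \S\ref{Scycles}, makes sense for nodal curves too. We study it for the
curve $X$ formed by a rational normal curve and $g$ secant lines. In \S\ref{Ssecant}
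we identify the cycles on $X$ with the linear relations, with polynomial
coefficients, among $g$ explicit twisted $1$-forms on $\PP^k$. These relations are
counted in \S\ref{Scount}. In \S\ref{Slift} we show that, if $2k>g$, all cycles on $X$
extend to nearby smooth curves, which bounds $\beta_{p-1,2}$ from below. The opposite
bound comes in \S\ref{Slimit}, where we exhibit $X$ as a limit of Prym-canonical
curves.

Several ingredients are borrowed. Reading Koszul cycles on a symmetric product goes
back to Voisin \cite{V}. The cokernels in \S\ref{Scount} are graded pieces of a Koszul
module, and Proposition \ref{count}, (b), is a special case of the vanishing theorem
of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW1,AFPRW2}, who applied it to
cuspidal canonical curves. The use of the Buchsbaum--Rim complex for such modules is
taken from Raicu and Sam \cite{RS}, and the problem of relating paracanonical curves
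to Koszul modules by a degeneration was raised by Farkas in \cite{F}. The cycles of
\S\ref{Slift} are the ones attached to special secant spaces, cf.\ \cite{GL} and
\cite[Lemma 2.5]{T}, and the line bundles of \S\ref{Slimit} are limit roots as in
\cite{CCC}.

We do not settle the unramified Prym--Green conjecture in even genus. Remark
\ref{unramified} shows where our argument stops in that case.

\medskip
The ground field is $\C$. The dualizing sheaf of a nodal curve $X$ is denoted by
$K_X$. A \emph{smoothing} of $X$ is a proper flat family $f\colon\cX\to\Delta$ over a
disc, with fibre $X$ over $0$ and smooth fibres $C_t$ over $t\neq0$. Its relative
dualizing sheaf is $K_f$. We use without further mention that the versal deformation
space of $X$ is smooth and that the smoothing parameters of the nodes are part of a
coordinate system on it (see \cite[Chapter XI]{ACG}).

\section{Koszul cycles on a nodal curve}\label{Scycles}

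Let $X$ be a connected nodal curve of arithmetic genus $g$, and let $L$ be a line
bundle on $X$, of positive degree on each component and such that $H^1(L)=0$. Put
$W=H^0(L)$. For $k\ge1$ we denote by $Z_k(X,L)$ the kernel of the Koszul differential
\begin{equation}\label{diff}
\wedge^kW\otimes H^0(K_X)\to\wedge^{k-1}W\otimes H^0(K_X\otimes L),
\end{equation}
and we call its elements \emph{cycles}. If $\iota_x$ is the contraction with the
evaluation at a point $x$, then $\sum_j\Phi_j\otimes\omega_j$ is a cycle if and only if
\begin{equation}\label{cycle}
\sum\nolimits_j\iota_x\Phi_j\otimes\omega_j(x)=0\qquad\text{for all }x\in X.
\end{equation}

Since $H^1(L)=H^1(K_X\otimes L)=0$, in a family of such pairs $(X,L)$ the maps
\eqref{diff} form a morphism of vector bundles. Hence $\dim Z_k(X,L)$ is upper
semicontinuous.

The following is standard (cf.\ \cite[Chapter 2]{AN}).

\begin{lemma}\label{duality}
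Let $C$ be smooth, let $L$ be non-special and globally generated, and let
$1\le p\le r-1$. Then $\beta_{p-1,2}=\dim Z_{r-p}(C,L)$, and \eqref{euler} holds.
\end{lemma}

\begin{proof}
The kernel $M$ of $W\otimes\cO_C\to L$ has rank $r$ and determinant $L^{-1}$. The
sequences $0\to\wedge^{i}M\to\wedge^{i}W\otimes\cO_C\to\wedge^{i-1}M\otimes L\to0$ and
the vanishing of $H^1(L)$ give
\[
K_{p,1}(C,L)\cong H^0(\wedge^pM\otimes L)/\wedge^{p+1}W,\qquad
K_{p-1,2}(C,L)\cong H^1(\wedge^pM\otimes L).
\]
The last space is Serre dual to $H^0(\wedge^{r-p}M\otimes K_C)=Z_{r-p}(C,L)$. By
Riemann--Roch, the left hand side of \eqref{euler} is
$(r+1)\binom rp-(r+g)\binom{r-1}{p-1}-\binom{r+1}{p+1}$, which equals the right hand
side.
\end{proof}

\section{Rational normal curves with secant lines}\label{Ssecant}

Let $R$ be a projective line with affine coordinate $z$, and put $a_j=2j-1$ for all
$j\ge1$, so that the numbers $a_j$, $2a_j$ are non-zero and all distinct. From now on
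\[
X=R\cup E_1\cup\cdots\cup E_g
\]
is the nodal curve of genus $g$ in which the $E_j$ are disjoint smooth rational
curves, and $E_j$ meets $R$ at the points $z=a_j$ and $z=2a_j$. A line bundle $L$ on $X$
will be said to be \emph{of type $r$}, with $r\ge1$, if it has degree $r$ on $R$ and
degree $1$ on every $E_j$.

For such an $L$, the kernel of $L\to L|_R$ is $\bigoplus_j\cO_{E_j}(-1)$, which has no
cohomology. So $H^1(L)=0$, and restriction to $R$ identifies $W=H^0(L)$ with the space
of polynomials in $z$ of degree at most $r$. The restriction of a section to $E_j$ is
determined by its values at $a_j$ and $2a_j$, and these are arbitrary. Therefore $L$ is
globally generated. It maps $R$ to a rational normal curve in $\PP^r$, and $E_j$ to the
line joining the images of $a_j$ and $2a_j$.

A basis $\omega_1,\ldots,\omega_g$ of $H^0(K_X)$ is defined by
\[
\omega_j|_R=\Bigl(\frac1{z-a_j}-\frac1{z-2a_j}\Bigr)dz .
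\]
The section $\omega_j$ has no zero on $E_j$, and it vanishes identically on $E_i$ for
$i\ne j$.

Write $r=k+p$, with $k,p\ge1$. Let $U$ be the space of polynomials in $z$ of degree at
most $k$, and let $\PP^k$ be the space of lines in $U$. Consider the alternating
bilinear forms on $U$
\[
\lambda_j(s,u)=s(2a_j)\,u(a_j)-s(a_j)\,u(2a_j),\qquad j\ge1 .
\]
The fibre of $T_{\PP^k}(-2)$ at $[s]$ is $\C s\otimes (U/\C s)$, so $\lambda_j$ is a
section of $\Omega^1_{\PP^k}(2)$. Thus we have a morphism
$\lambda=(\lambda_1,\ldots,\lambda_g)\colon\cO_{\PP^k}^{\oplus g}\to\Omega^1_{\PP^k}(2)$,
and linear maps
\[
\Lambda_p\colon H^0(\cO_{\PP^k}(p-1))^{\oplus g}\to H^0(\Omega^1_{\PP^k}(p+1)),\qquad
(\phi_1,\ldots,\phi_g)\mapsto\sum\nolimits_j\phi_j\lambda_j .
\]
The source has dimension $g\binom{r-1}{p-1}$ and, by the Euler sequence, the target has
dimension $p\binom r{p+1}$. Hence
\begin{equation}\label{index}
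\dim\coker\Lambda_p-\dim\ker\Lambda_p=p\binom r{p+1}-g\binom{r-1}{p-1}.
\end{equation}

\begin{proposition}\label{translate}
If $L$ is of type $r=k+p$, then $Z_k(X,L)\cong\ker\Lambda_p$. If the cycle
$\sum_j\Phi_j\otimes\omega_j$ corresponds to $(\phi_1,\ldots,\phi_g)$, then $\Phi_j=0$ if
and only if $\phi_j=0$.
\end{proposition}

\begin{proof}
By sending $f_1\wedge\cdots\wedge f_k$ to $\det(f_i(z_h))$, we identify $\wedge^kW$ with
the space of alternating polynomials in $z_1,\ldots,z_k$ of degree at most $r$ in each
variable. The contraction at a point $x\neq\infty$ of $R$ becomes the substitution
$z_1=x$.

Take an element $\sum_j\Phi_j\otimes\omega_j$ of $\wedge^kW\otimes H^0(K_X)$. For
$x\in E_j$, condition \eqref{cycle} reads $\iota_x\Phi_j=0$. The evaluations at the
points of $E_j$ span the same plane in $W^*$ as the evaluations at $a_j$ and $2a_j$. So
\eqref{cycle} holds on $E_j$ if and only if $\Phi_j$ vanishes for $z_1=a_j$ and for
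$z_1=2a_j$. Put $s(z)=\prod_h(z-z_h)$. Since $\Phi_j$ is alternating, the last condition
means that
\begin{equation}\label{factor}
\Phi_j=\prod_{h<h'}(z_{h'}-z_h)\cdot s(a_j)\,s(2a_j)\cdot\phi_j ,
\end{equation}
with $\phi_j$ symmetric, of degree at most $r-(k-1)-2=p-1$ in each variable. These
symmetric polynomials are exactly the polynomials of total degree at most $p-1$ in the
coefficients of $s$. Thus $\phi_j$ is the value at $s$ of a unique form of degree $p-1$
on $U$, which we also call $\phi_j$, and all such forms occur.

It remains to impose \eqref{cycle} on $R$. Let $s_h=\partial s/\partial z_h\in U$, so
that $s_h(z)=s(z)/(z_h-z)$. Then
\[
s(a_j)\,s(2a_j)\Bigl(\frac1{z_1-a_j}-\frac1{z_1-2a_j}\Bigr)=\lambda_j(s,s_1).
\]
Set $\Theta(s,u)=\sum_j\phi_j(s)\lambda_j(s,u)$. By \eqref{factor}, condition
\eqref{cycle} on $R$ is the identity $\Theta(s,s_1)=0$ in $z_1,\ldots,z_k$. This
certainly holds if $\Theta=0$. Conversely, assume that it holds. By symmetry
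$\Theta(s,s_h)=0$ for all $h$, and moreover $\Theta(s,s)=0$. If the $z_h$ are distinct,
then $s,s_1,\ldots,s_k$ is a basis of $U$. So $\Theta(s,\cdot)=0$ for a general monic $s$,
and $\Theta=0$ by homogeneity. Finally, $\Theta=0$ means that
$(\phi_1,\ldots,\phi_g)\in\ker\Lambda_p$.
\end{proof}

In particular $\dim Z_k(X,L)$ is the same for all $L$ of type $r$. This is why the
special position of a Prym-canonical bundle in the Picard variety will play no role.

\section{Curves with secant lines: counting the cycles}\label{Scount}

In this section $g,k,p$ are arbitrary positive integers. The only property of the
$\lambda_j$ which we use is the next lemma. Hence everything applies equally to any
$g$ of them, in place of the first $g$.

We view the $\lambda_j$ as hyperplane sections of the Grassmannian $G$ of
$2$-dimensional subspaces of $U$, which has dimension $2k-2$.

\begin{lemma}\label{nozero}
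Any $2k-1$ of the $\lambda_j$ have no common zero on $G$. If $g\le 2k-1$, the locus in
$\PP^k$ where $\lambda$ is not surjective has dimension at most $2k-1-g$, and it is
empty if and only if $g=2k-1$.
\end{lemma}

\begin{proof}
Let $s,u\in U$ be linearly independent. The polynomial $s(2z)u(z)-s(z)u(2z)$ is not
zero, because a rational function which is invariant under $z\mapsto2z$ is constant. It
has degree at most $2k-1$ and it vanishes at $0$. So at most $2k-2$ of the $a_j$ are
among its roots. This is the first assertion.

Let $g\le2k-1$, and let $Y\subseteq G$ be defined by $\lambda_1=\cdots=\lambda_g=0$. The
intersection of $Y$ with $2k-1-g$ further hyperplanes is empty, so
$\dim Y\le 2k-2-g$. On the other hand $Y\neq\emptyset$ if $g\le\dim G$. Now $\lambda$
fails to be surjective at $[s]$ if and only if there is $u\notin\C s$ with
$\lambda_j(s,u)=0$ for $j=1,\ldots,g$. So the locus in question is the union of the
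lines parametrized by $Y$, and the second assertion follows.
\end{proof}

We will need the Buchsbaum--Rim complex in the following form, see
\cite[Theorem A2.10]{E}. Let $\cH$ be a vector bundle of rank $k$ on a smooth complex
variety, let $g>k$, and let $\cO^{\oplus g}\to\cH$ be a morphism which is surjective
off a locus of codimension at least $g-k+1$. Then its kernel has a resolution with terms
\begin{equation}\label{BR}
\wedge^{k+1+i}\C^g\otimes\Sym^i\cH^*\otimes\det\cH^*,\qquad i=0,\ldots,g-k-1 .
\end{equation}
The map from the term with $i=0$ to $\cO^{\oplus g}$ is given by Cramer's rule. In
particular, it sends the summand indexed by a set $J$ of $k+1$ indices into the sum of
the copies of $\cO$ indexed by $J$.

\begin{proposition}\label{count}
The maps $\Lambda_p$ have the following properties.
\begin{enumerate}[(a)]
\item If $g\le2k-1$, then $\dim\ker\Lambda_p=N(g,k,p)$, and $\ker\Lambda_p$ is spanned by
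vectors with at most $k+1$ non-zero entries. It is non-zero if and only if
$k\le\min\{p,g-1\}$.
\item If $g\ge2k-1$ and $p\ge k-1$, then $\Lambda_p$ is surjective.
\item If $g\le2k-2$, then $\Lambda_p$ is not surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $g=k$, Lemma \ref{nozero} says that $\lambda$ is generically an isomorphism.
Hence $\Lambda_p$ is injective for all $g\le k$, as asserted. Assume now
$k+1\le g\le 2k-1$. Then $k\ge2$, and $e:=g-k-1\le k-2$.

By Lemma \ref{nozero} we can apply \eqref{BR} to $\cH=\Omega^1_{\PP^k}(2)$, whose
determinant is $\cO(k-1)$. After twisting by $\cO(p-1)$ we get an exact sequence
\begin{equation}\label{resol}
0\to\cB_e\to\cdots\to\cB_0\to(\ker\lambda)(p-1)\to0,
\end{equation}
where $\cB_i=\wedge^{k+1+i}\C^g\otimes\Sym^i(T_{\PP^k}(-1))\otimes\cO(p-k-i)$. The
Euler sequence yields
\[
0\to\Sym^{i-1}U\otimes\cO(-1)\to\Sym^iU\otimes\cO\to\Sym^i(T_{\PP^k}(-1))\to0 .
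\]
It follows that $H^j(\cB_i)=0$ for $1\le j\le k-2$, and that $(-1)^ih^0(\cB_i)$ is the
$i$-th summand in \eqref{N}.

For $1\le i\le e$ let $\cB_i'$ be the image of $\cB_i\to\cB_{i-1}$. We claim that
$H^j(\cB'_i)=0$ for $1\le j\le i$. This is true for $i=e$, since $\cB'_e\cong\cB_e$ and
$e\le k-2$. It follows for smaller $i$ by descending induction, from the sequences
$0\to\cB'_{i+1}\to\cB_i\to\cB'_i\to0$. In particular $H^1(\cB_i')=0$ for all $i\ge 1$, so
\eqref{resol} is exact on global sections. This gives the dimension of
$\ker\Lambda_p=H^0((\ker\lambda)(p-1))$. It also shows that $H^0(\cB_0)$ maps onto
$\ker\Lambda_p$, which gives the spanning vectors.

If $p<k$, then $N(g,k,p)=0$. If $p\ge k$, the relations among
$\lambda_1,\ldots,\lambda_{k+1}$ already form a space of dimension
$N(k+1,k,p)=\binom pk>0$.

\medskip\noindent
(b) We may assume $g=2k-1$. If $k=1$, then $\lambda$ is an isomorphism by Lemma
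\ref{nozero}. Let $k\ge2$. By (a), the map $\Lambda_{k-1}$ is injective. Its source and
target have the same dimension, namely
\[
(2k-1)\binom{2k-2}{k-2}=(k-1)\binom{2k-1}{k},
\]
so it is surjective. By the exactness of the Koszul complex, the module
$\bigoplus_{p\ge1}H^0(\Omega^1_{\PP^k}(p+1))$ is generated by its piece with $p=1$. Hence
$\Lambda_p$ is surjective for all $p\ge k-1$.

\medskip\noindent
(c) The bundle $\Omega^1_{\PP^k}(p+1)$ is globally generated, whereas by Lemma
\ref{nozero} there is a point at which $\lambda$ is not surjective.
\end{proof}

\section{Curves with secant lines: lifting the cycles}\label{Slift}

We go back to the curve $X$, with a line bundle $L$ of type $r=k+p$, and throughout
this section we assume $2k>g$. First we write down generators of $Z_k(X,L)$. By
Propositions \ref{translate} and \ref{count}, (a), this space is zero unless
$k\le\min\{p,g-1\}$.

Suppose that this inequality holds. Let $J=\{j_0,\ldots,j_k\}$ be a subset of
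$\{1,\ldots,g\}$, and put
\[
h=\prod_{j\in J}(z-a_j)(z-2a_j),\qquad h_i=h\cdot\frac{\omega_{j_i}|_R}{dz},
\quad i=0,\ldots,k .
\]
The $h_i$ are linearly independent polynomials of degree $2k$. If $P$ is a polynomial
of degree at most $p-k$, then $Ph_i\in W$, and we set
\begin{equation}\label{gamma}
\gamma(J,P)=\sum_{i=0}^k(-1)^i\,
(Ph_0\wedge\cdots\wedge\widehat{Ph_i}\wedge\cdots\wedge Ph_k)\otimes\omega_{j_i}.
\end{equation}
We call $P$ \emph{good} if it has $p-k$ distinct roots, none of which is a node of $X$,
and degree exactly $p-k$.

\begin{lemma}\label{generators}
The elements $\gamma(J,P)$, with $P$ good, are cycles and span $Z_k(X,L)$.
\end{lemma}

\begin{proof}
If $i'\neq i$, then $h_{i'}$ vanishes at $a_{j_i}$ and $2a_{j_i}$. So \eqref{cycle}
holds on every $E_j$. On $R$ the terms of \eqref{cycle} cancel in pairs, because
$h_{i'}\omega_{j_i}=h_i\omega_{j_{i'}}$ there.

Let $Z_J$ be the space of cycles which involve only the $\omega_j$ with $j\in J$. By
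Propositions \ref{translate} and \ref{count}, (a), the spaces $Z_J$ span $Z_k(X,L)$, and
$\dim Z_J=N(k+1,k,p)=\binom pk$. In terms of alternating polynomials one has
\[
\gamma(J,P)=P(z_1)\cdots P(z_k)\cdot\gamma(J,1),
\]
and $\gamma(J,1)\neq0$. Good polynomials are dense among those of degree at most $p-k$.
Hence the products $P(z_1)\cdots P(z_k)$, with $P$ good, span the $k$-th symmetric power
of the space of polynomials of degree at most $p-k$, which has dimension $\binom pk$.
Thus the $\gamma(J,P)$ span $Z_J$.
\end{proof}

\begin{proposition}\label{lift}
Let $f\colon\cX\to\Delta$ be a smoothing of $X$ with $\cX$ smooth, and let $\cL$ be a line
bundle on $\cX$ whose restriction $L$ to $X$ is of type $r=k+p$. If $2k>g$, then
$\dim Z_k(C_t,\cL|_{C_t})=N(g,k,p)$ for all small $t$.
\end{proposition}

\begin{proof}
The dimension is $N(g,k,p)$ on the central fibre. By semicontinuity and Lemma
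\ref{generators}, it is enough to show that each $\gamma(J,P)$, with $P$ good, extends to
a holomorphic family of cycles. We will shrink $\Delta$ when needed.

Put $F=\sum_{j\notin J}E_j$, a Cartier divisor on $\cX$, and
$\cM=\cL\otimes K_f^{-1}(F)$. Since $E_j^2=-2$, the degree of $\cM$ on $E_j$ is $1$ if
$j\in J$ and $-1$ if $j\notin J$. The restriction of $K_f(-F)$ to $R$ is the sheaf of
differentials with at most simple poles at the roots of $h$. Hence
\[
\tau_0\colon\omega\mapsto Ph\,\omega/dz
\]
is a section of $\cM|_R$. Its zeros are the roots of $P$, so it does not vanish at the
nodes. For $j\in J$ it extends in a unique way to a section on $E_j$, which has one zero
$y_j$. For $j\notin J$ the same is true for $\tau_0^{-1}$, so $\tau_0$ extends to a
meromorphic section on $E_j$ with one simple pole $y_j$ and no zero. The $y_j$ are smooth
points of $X$, and
\[
\cM|_X\cong\cO_X(A_0-B_0),\qquad
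A_0=\{P=0\}+\sum_{j\in J}y_j,\qquad B_0=\sum_{j\notin J}y_j .
\]

We claim that $A_0$ and $B_0$ extend to sums $A$ and $B$ of sections of $f$ such that
$\cM\cong\cO_\cX(A-B)$. Let $\cJ\to\Delta$ be the smooth family of generalized Jacobians,
which parametrizes line bundles of degree $0$ on all components of the fibres. Extend
the roots of $P$ to sections of $f$ in any way, and let each $y_j$ move in a small
neighbourhood $V_j\subset\cX$. Taking the class of $\cM^{-1}(A-B)$, we get a map over
$\Delta$
\[
V_1\times_\Delta\cdots\times_\Delta V_g\to\cJ,
\]
which sends $(y_1,\ldots,y_g)$ to the origin of the central fibre
$\cJ_0\cong(\C^*)^g$. The $j$-th coordinate of $\cJ_0$ is the gluing datum along the loop
through $E_j$. If we identify $E_j$ minus the nodes with $\C^*$ and multiply $y_j$ by $c$,
this coordinate is multiplied by $c^{\pm1}$, and the others do not change. So our map is
a local isomorphism at $(y_1,\ldots,y_g)$. The inverse image of the zero section of $\cJ$
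provides $A$ and $B$ such that $\cM^{-1}(A-B)$ is trivial on all fibres, hence trivial.
This proves the claim.

Thus $\tau_0$ extends to a meromorphic section $\tau$ of $\cM$ with divisor $A-B$. Let
$\cG=K_f(-F-B)$. We have two morphisms of line bundles on $\cX$, namely
\[
\tau\colon\cG\to\cL\qquad\text{and the inclusion}\qquad\sigma\colon\cG\to K_f .
\]
The bundle $\cG$ has degree $1$ on $E_j$ for $j\notin J$, and it restricts to the
dualizing sheaf on the curve $X_J=R\cup\bigcup_{j\in J}E_j$, which has genus $k+1$. So
$H^0(\cG|_X)\cong H^0(K_{X_J})$ has dimension $k+1$. For $t\ne0$ one has
$h^0(\cG|_{C_t})\ge g-\deg B_0=k+1$. Hence $h^0$ is constant near $t=0$, and all sections
of $\cG|_X$ extend. In particular there are $w_0,\ldots,w_k\in H^0(\cX,\cG)$ such that
$\sigma(w_i)|_X=\omega_{j_i}$, and then $\tau(w_i)|_R=Ph_i$. Consider
\[
\sum_{i=0}^k(-1)^i\,
\bigl(\tau(w_0)\wedge\cdots\wedge\widehat{\tau(w_i)}\wedge\cdots\wedge\tau(w_k)\bigr)
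\otimes\sigma(w_i).
\]
This is a cycle on every fibre, because
$\tau(w_i)\sigma(w_{i'})=\tau(w_{i'})\sigma(w_i)$, and on $X$ it is $\gamma(J,P)$.
\end{proof}

\begin{corollary}\label{lower}
Assume $r=k+p\ge g-1$ and $2k>g$. For every smooth curve $C$ of genus $g$ and every line
bundle $L$ of degree $g+r$ on $C$, one has $\dim Z_k(C,L)\ge N(g,k,p)$.
\end{corollary}

\begin{proof}
All line bundles of degree $g+r\ge 2g-1$ are non-special. So the pairs $(C,L)$ which
violate the inequality form a Zariski open subset $\mathcal U$ of the universal Picard
variety. Suppose that $\mathcal U$ is not empty. Then its image is a dense open subset of
the moduli space of curves. A general line through the origin of the versal deformation
space of $X$ gives a smoothing $\cX\to\Delta$, with $\cX$ smooth, whose general fibre lies
in this image.

Shrink $\Delta$ so that every component of $X$ is met by a section. A suitable sum of
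sections defines a line bundle $\cL$ on $\cX$ which is of type $r$ on $X$. Fix $t_0\ne0$
such that $C_{t_0}$ is in the image of $\mathcal U$. The maps
\[
H^1(\cX,\cO_\cX)\to H^1(C_{t_0},\cO_{C_{t_0}})\xrightarrow{\ \exp\ }\Pic^0(C_{t_0})
\]
are surjective. So, after tensoring $\cL$ with the exponential of a class in
$H^1(\cX,\cO_\cX)$, which does not change the type, we may assume that
$(C_{t_0},\cL|_{C_{t_0}})\in\mathcal U$. Then $\dim Z_k(C_t,\cL|_{C_t})<N(g,k,p)$ for all
$t$ off a closed discrete subset of $\Delta$. This contradicts Proposition \ref{lift}.
\end{proof}

\section{The limit of a ramified covering}\label{Slimit}

We fix $\ell,m_1,\ldots,m_n$ and $b$ as in the Introduction, and we put $r=g+b-2$. Note
that $r\ge g-1\ge1$.

\begin{lemma}\label{irred}
The space $\cR$ is irreducible.
\end{lemma}

\begin{proof}
It is a finite \'etale covering of the moduli stack of $n$-pointed curves, so it is
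enough to prove that the part lying over a fixed curve $C$ is connected. Let $C^\circ$ be
the complement of the diagonals in $C^n$. The part in question is the pull-back of the
$\ell$-th power map $\Pic^b(C)\to\Pic^{\ell b}(C)$ under
\[
C^\circ\to\Pic^{\ell b}(C),\qquad(x_1,\ldots,x_n)\mapsto\cO_C\Bigl(\sum m_ix_i\Bigr).
\]
It is connected if $\pi_1(C^\circ)$ maps onto the covering group $H_1(C,\Z/\ell)$. This
is the case, since $\pi_1(C^\circ)\to\pi_1(C^n)$ is surjective and the $m_i$ generate
$\Z/\ell$.
\end{proof}

\begin{proposition}\label{limit}
There are a smoothing $f\colon\cX\to\Delta$ of $X$ and a line bundle $\cL$ on $\cX$, of
type $r$ on $X$, such that for $t\ne0$ the bundle $\cL|_{C_t}$ is the Prym-canonical bundle
of a point of $\cR$.
\end{proposition}

\begin{proof}
Choose a smoothing with local equation $uv=t^{\ell-1}$ at the nodes $z=a_j$, and $uv=t$ at
the nodes $z=2a_j$, where $u$ vanishes on $E_j$ and restricts to a coordinate on $R$. The
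divisor $D_j=(\ell-1)E_j$ is Cartier, since it is defined by $u$ at the first node and by
$u^{\ell-1}$ at the second. It has degree $\ell$ on $R$, degree $0$ on $E_i$ for $i\ne j$,
and total degree $0$ on $X$. So it has degree $-\ell$ on $E_j$.

Take $\Delta$ so small that $\cX$ retracts onto $X$, and that there are disjoint sections
$\xi_1,\ldots,\xi_n$ of $f$ through smooth points of $X$ lying on $R$. The line bundle
\[
\cN=\cO_\cX\Bigl(\sum\nolimits_i m_i\xi_i-\sum\nolimits_jD_j\Bigr)
\]
has degree $\ell(b-g)$ on $R$ and degree $\ell$ on each $E_j$. Since
$H^2(\cX,\cO_\cX)=0$, the exponential sequence gives an exact sequence
\[
H^1(\cX,\cO_\cX)\to\Pic(\cX)\to H^2(X,\Z)\cong\Z^{g+1}\to0,
\]
in which the second map records the degrees on the components of $X$. The image of the
first map is a divisible group, and all degrees of $\cN$ are multiples of $\ell$. Hence
$\cN\cong\eta^{\otimes\ell}$ for some line bundle $\eta$ on $\cX$.

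For $t\ne0$, the data $(C_t,\xi_1(t),\ldots,\xi_n(t),\eta|_{C_t})$ form a point of $\cR$.
The bundle $\cL=K_f\otimes\eta$ has degree $1$ on each $E_j$, and degree
$(2g-2)+(b-g)=r$ on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=K_C\otimes\eta$ be the Prym-canonical bundle of a general point of $\cR$. A line
bundle of type $r$ on $X$ is non-special and globally generated. So, by Lemma \ref{irred}
and Proposition \ref{limit}, the same holds for $L$. Let $1\le p\le r-1$ and $k=r-p$.
Lemma \ref{duality}, Proposition \ref{translate} and semicontinuity give
$\beta_{p-1,2}\le\dim\ker\Lambda_p$. By comparing \eqref{euler} and \eqref{index}, we
find
\begin{equation}\label{upper}
\dim\coker\Lambda_p-\beta_{p,1}=\dim\ker\Lambda_p-\beta_{p-1,2}\ge0 .
\end{equation}

If $2k\le g$, then $p=r-k\ge g-1-k\ge k-1$. So $\Lambda_p$ is surjective by Proposition
\ref{count}, (b), and $\beta_{p,1}=0$ by \eqref{upper}.

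If $2k>g$, then $\beta_{p-1,2}\le N(g,k,p)$ by \eqref{upper} and Proposition \ref{count},
(a), and Corollary \ref{lower} gives equality. In this case
$\beta_{p,1}=\dim\coker\Lambda_p$ as well.

It remains to see when both $\beta_{p,1}$ and $\beta_{p-1,2}$ are non-zero. This requires
$2k>g$ and, by Proposition \ref{count}, (a), also $k\le\min\{p,g-1\}$. Under these
conditions, parts (b) and (c) of the same proposition show that $\beta_{p,1}\ne0$ if and
only if $2k\ge g+2$. Hence the resolution fails to be natural exactly when there is an
integer $k$ with
\[
g+2\le2k\le\min\{r,2g-2\}.
\]
For $g\ge4$ this means $r\ge g+2$ if $g$ is even, and $r\ge g+3$ if $g$ is odd, that is,
$b\ge4$ and $b\ge5$ respectively.
\end{proof}

For $b=1$ formula \eqref{euler} simplifies, and we obtain:

\begin{corollary}
Let $g\ge3$, and let $L$ be either the Prym-canonical bundle of a general double covering
with two branch points, or a general line bundle of degree $2g-1$ on a general curve of
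genus $g$. For $1\le p\le g-2$ put
\[
c_p=\frac{g^2-3g+1-(2g-1)p}{p+1}\binom{g-2}{p-1}.
\]
Then $(\beta_{p,1},\beta_{p-1,2})=(c_p,0)$ if $2p\le g-3$, and
$(\beta_{p,1},\beta_{p-1,2})=(0,-c_p)$ otherwise.
\qed
\end{corollary}

\begin{remark}\label{unramified}
Unramified coverings correspond to $r=g-2$. If $g$ is odd, Proposition \ref{count} again
shows that all the maps $\Lambda_p$ have maximal rank, in agreement with \cite{FK1,FK2}.
If $g$ is even, one value escapes it, namely $k=g/2$ and $p=k-2$, for which the source and
the target of $\Lambda_p$ have the same dimension. There the resolution \eqref{resol} has
length $k-1$, one more than the proof of Proposition \ref{count} allows, and we have no
way of deciding whether $\Lambda_p$ is bijective.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFPRW1} M.~Aprodu, G.~Farkas, \c S.~Papadima, C.~Raicu, J.~Weyman,
\emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218} (2019), 657--720.

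\bibitem{AFPRW2} M.~Aprodu, G.~Farkas, \c S.~Papadima, C.~Raicu, J.~Weyman,
\emph{Topological invariants of groups and Koszul modules}, Duke Math. J. \textbf{171}
(2022), 2013--2046.

\bibitem{AN} M.~Aprodu, J.~Nagel, \emph{Koszul cohomology and algebraic geometry},
University Lecture Series 52, Amer. Math. Soc., 2010.

\bibitem{ACG} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, \emph{Geometry of algebraic
curves, Vol.~II}, Springer, 2011.

\bibitem{CCC} L.~Caporaso, C.~Casagrande, M.~Cornalba, \emph{Moduli of roots of line
bundles on curves}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3733--3768.

\bibitem{CEFS} A.~Chiodo, D.~Eisenbud, G.~Farkas, F.-O.~Schreyer, \emph{Syzygies of torsion
bundles and the geometry of the level $\ell$ modular variety over
$\overline{\mathcal M}_g$}, Invent. Math. \textbf{194} (2013), 73--118.

\bibitem{CFVV} E.~Colombo, G.~Farkas, A.~Verra, C.~Voisin, \emph{Syzygies of Prym and
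paracanonical curves of genus $8$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017),
Article 7.

\bibitem{CF} E.~Colombo, P.~Frediani, \emph{On the Koszul cohomology of canonical and
Prym-canonical binary curves}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1031--1040.

\bibitem{E} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{F} G.~Farkas, \emph{Syzygies and Koszul modules in geometry}, arXiv:2602.22493.

\bibitem{FK1} G.~Farkas, M.~Kemeny, \emph{The generic Green--Lazarsfeld secant conjecture},
Invent. Math. \textbf{203} (2016), 265--301.

\bibitem{FK2} G.~Farkas, M.~Kemeny, \emph{The resolution of paracanonical curves of odd
genus}, Geom. Topol. \textbf{22} (2018), 4235--4257.

\bibitem{FK3} G.~Farkas, M.~Kemeny, \emph{Linear syzygies of curves with prescribed
gonality}, Adv. Math. \textbf{356} (2019), 106810.

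\bibitem{FL} G.~Farkas, K.~Ludwig, \emph{The Kodaira dimension of the moduli space of Prym
varieties}, J. Eur. Math. Soc. \textbf{12} (2010), 755--795.

\bibitem{GL} M.~Green, R.~Lazarsfeld, \emph{Some results on the syzygies of finite sets and
algebraic curves}, Compositio Math. \textbf{67} (1988), 301--314.

\bibitem{LLP} J.~Lee, L.~Li, J.~Park, \emph{Graded Betti numbers of general curves of large
degree}, arXiv:2609.11161.

\bibitem{PW} S.~Payne, T.~Willwacher, \emph{The Prym--Green conjecture in even genera up to
$30$}, arXiv:2610.05646.

\bibitem{RS} C.~Raicu, S.~V.~Sam, \emph{Bi-graded Koszul modules, K3 carpets, and Green's
conjecture}, Compos. Math. \textbf{158} (2022), 33--56.

\bibitem{T} H.~L.~Truong, \emph{On the Prym--Green conjecture in genus $16$},
arXiv:2612.22283.

\bibitem{V} C.~Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying
on a K3 surface}, J. Eur. Math. Soc. \textbf{4} (2002), 363--404.

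\end{thebibliography}

\end{document}
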